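\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}

\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\rr{\overline{\mathcal{R}}}
\def\mm{\overline{\mathcal{M}}}
\def\tC{\widetilde{C}}
\def\tX{\widetilde{X}}
\def\ram{\mathrm{ram}}
\def\Pic{\mathrm{Pic}}

\begin{document}
\title{The class of the Prym-Brill-Noether divisor via pencils
with constant Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When $r\geq 3$ and $g=\frac{r(r+1)}{2}$, the Prym curves with
$V^r(C,\eta)\neq\emptyset$ form a divisor in $\cR_g$. Bud computed the class
of its closure, up to a scalar and the coefficients of the classes
$\delta_{i:g-i}$. We give a short proof of his formula, with no enumeration of
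linear series. The new step is the construction of three pencils of Prym
curves whose Prym variety does not vary. A pigeonhole argument shows that they
miss the divisor.
\end{abstract}

\section{Introduction}

A Prym curve is a pair $[C,\eta]$ formed by a smooth complex curve of genus
$g$ and a line bundle of order two on it. It determines an \'etale double
cover $\tC\to C$, and through it a principally polarized abelian variety of
dimension $g-1$, see \cite{Mum74}. The moduli space $\cR_g$ of Prym curves has
a compactification $\rr_g$ by admissible covers, see \cite{Bea77},
\cite{BCF04}. As for $\mm_g$, the proofs that this space is of general type in
high genus rest on effective divisors of known class, see \cite{FL10}.

The Prym analogues of the Brill-Noether varieties are due to Welters
\cite{Wel85}. The variety $V^r(C,\eta)$ consists of the line bundles $L$ on
$\tC$ with
\[ \mathrm{Nm}(L)\cong\omega_C,\qquad h^0(L)\geq r+1,\qquad
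h^0(L)\equiv r+1 \pmod 2, \]
and its expected dimension is $g-1-\frac{r(r+1)}{2}$. Throughout the paper we
take $r\geq3$ and $g=\frac{r(r+1)}{2}$, so that this number is $-1$. Then
\[ \cR^r_g:=\{[C,\eta]\in\cR_g \mid V^r(C,\eta)\neq\emptyset\} \]
is the Prym-Brill-Noether divisor. (As noted in \cite{Bud24}, it is a divisor
by \cite{FL81}, \cite{Deb00} and \cite{Ste98}. Our argument applies to any
nonzero effective divisor supported on $\cR^r_g$.) We reprove the main theorem
of \cite{Bud24}:

\begin{trm}[Bud]\label{main}
There are rational numbers $c>0$ and $e_i$ such that, in
$\Pic_{\mathbb Q}(\rr_g)$,
\begin{multline*}
[\rr^r_g]=c\Big((g+1)\lambda-\frac g6\delta_0'-\frac{g^2-g+2}{8}\delta_0''
-\frac g4\delta_0^{\ram}\\
-\sum_{i=1}^{g-1}\frac{(g-i)(g+i-1)}{2}\delta_i
-\sum_{i=1}^{\lfloor g/2\rfloor}e_i\delta_{i:g-i}\Big).
\end{multline*}
\end{trm}

As in \cite{Bud24}, the values of $c$ and $e_i$ are not part of the statement.

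Bud's proof, the only one we are aware of, has an easy part and a hard part.
The easy part adapts the families of genus $0$ and genus $2$ with which
Eisenbud and Harris \cite{EH87} found the class of the Brill-Noether divisor.
The hard part supplies three further relations. It uses limit linear series on
curves not of compact type \cite{Oss19}, the irreducibility \cite{EH89} and
the classes \cite{FT16} of pointed Brill-Noether divisors, and an auxiliary
divisor in $\mm_{g-1,2}$, which is studied through the Fulton-Pragacz formula
and several binomial identities.

We keep the easy part and replace all of the hard part by one construction.
Let $A$ and $B$ be double covers of $\PP^1$, each of genus $0$ or $1$. A
pencil of curves of type $(1,1)$ on $\PP^1\times\PP^1$ pulls back to a pencil
on $A\times B$, whose members are double covers of curves of genus $k=1$, $2$
or $3$. Attaching a fixed curve of genus $g-k$ gives a complete curve $T_k$ in
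$\rr_g$ with constant Prym variety. We show that $T_k$ is disjoint from
$\rr^r_g$, and the three missing relations are $T_k\cdot\rr^r_g=0$. The
disjointness is checked on the Prym variety, so smooth and singular members of
the pencil are handled by the same argument.

Several ingredients have earlier sources. The splitting of the Prym variety of
a hyperelliptic curve is in \cite[\S7]{Mum74}, and $T_3$ is a special case of
the hyperplane sections of Kummer surfaces used by Verra \cite{Ver87} to
describe the fibres of the Prym map in genus $3$. The relation given by $T_1$
is that of \cite[Proposition 3.2]{Bud24}. For smooth curves and $r=2$, Lemma
\ref{theta} is one inclusion in the description of $V^2$ as the theta-dual of
the Abel-Prym curve, see \cite{CMLV08}, \cite{LN13}. Lemma \ref{special}
restates the pointed Brill-Noether theorem in terms of Young diagrams, as in
\cite{Pfl17}, and counting the boxes of a staircase is also the basis of the
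tropical approach in \cite{LU21}. Farkas and Lelli-Chiesa \cite{FLC25} have
used disjoint pencils on Nikulin surfaces to find the class of another divisor
on $\rr_g$.

Section \ref{basic} states the classical results we use and proves two lemmas.
The pencils are studied in Section \ref{pencils}. Section \ref{pullbacks}
contains the easy part, with proofs, and in Section \ref{class} we solve the
resulting linear equations.

\section{Some basic facts on linear series and Prym varieties}\label{basic}

\subsection{Divisor classes}

We follow the notation of \cite{FL10}. A general point of $\Delta_i$, for
$1\leq i\leq g-1$, has two components of genera $i$ and $g-i$, with $\eta$
nontrivial only on the first. On $\Delta_{i:g-i}$ it is nontrivial on both. A
nonseparating node is of type $\Delta_0^{\ram}$ if the cover is ramified over
it. Otherwise it is of type $\Delta_0''$ if $\eta$ becomes trivial when the
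node is normalized, and of type $\Delta_0'$ if not. The map $\rr_g\to\mm_g$
pulls $\delta_0$ back to $\delta_0'+\delta_0''+2\delta_0^{\ram}$, and it pulls
back the other boundary classes with multiplicity one.

Since $g\geq 6$, the group $\Pic_{\mathbb Q}(\rr_g)$ is generated by $\lambda$
and the boundary classes, see \cite{Put12}. So we may write
\begin{equation}\label{unknowns}
[\rr^r_g]=a\lambda-b_0'\delta_0'-b_0''\delta_0''-b_0^{\ram}\delta_0^{\ram}
-\sum_{i=1}^{g-1}b_i\delta_i
-\sum_{i=1}^{\lfloor g/2\rfloor}b_{i:g-i}\delta_{i:g-i}.
\end{equation}

\subsection{Linear series}

Let $\ell$ be a $g^s_d$ on an irreducible curve $Z$ of arithmetic genus $h$.
If $\nu_0<\dots<\nu_s$ are its vanishing orders at a smooth point, its weight
there is $\sum(\nu_i-i)$. When $Z$ has marked points, $\rho(\ell)$ denotes
$\rho(h,s,d)=h-(s+1)(h-d+s)$ minus the weights at those points. A nodal curve
is tree-like if every node joining two distinct components is separating. We
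use the following results from \cite{EH86} and \cite[\S1]{EH87}.

\begin{trm}[Eisenbud-Harris]\label{EH}
\
\begin{enumerate}
\item[I)] Every linear series on $Z$ has $\rho(\ell)\geq0$ in each of these
cases: $Z=\PP^1$, with any marked points; $Z$ is smooth or nodal of arithmetic
genus $1$, with one marked point; $Z$ is smooth of genus $2$, with one marked
point that is not a Weierstrass point; $Z$ is a general one-pointed curve.
\item[II)] Suppose a tree-like curve of genus $h$ is a limit of smooth curves
having a $g^s_d$. Then, possibly after inserting rational chains at separating
nodes, it has a crude limit $g^s_d$. Its aspects $\ell_Z$ satisfy
$\sum_Z\rho(\ell_Z)\leq\rho(h,s,d)$, where each component $Z$ is marked at the
points where it meets the others.
\end{enumerate}
In both parts, a linear series on a nodal component may be carried by a
torsion-free sheaf of rank one.
\end{trm}

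Let $[Y,y]$ be a smooth pointed curve of genus $h$ and let
$M\in\Pic^{h-1}(Y)$. We call a pair $(p,q)$ of nonnegative integers
\emph{special} for $M$ if
\[ M\Big(\sum_{i=1}^p(x_i-y)+\sum_{j=1}^q(y-x_j')\Big) \]
has a nonzero section for every choice of points $x_i,x_j'\in Y$.

\begin{lm}\label{special}
If $[Y,y]$ is general, then every $M\in\Pic^{h-1}(Y)$ has at most $h$ special
pairs.
\end{lm}

\begin{proof}
The bundle $N=M((q-p)y)$ has Euler characteristic $q-p$. Suppose that
$h^0(N)\leq q$, so that $h^1(N)\leq p$. Adding $p$ general points gives a
bundle with $h^1=0$ and $h^0=q$, and subtracting $q$ general points then
leaves no sections. Hence a special pair has $h^0(N)\geq q+1$.

Take any $n\geq h$. The complete series $|M(ny)|$ is a $g^{n-1}_{h+n-1}$, and
$\rho(h,n-1,h+n-1)=h$. By part I of Theorem \ref{EH}, its vanishing orders
$\nu_0<\dots<\nu_{n-1}$ at $y$ satisfy $\sum(\nu_i-i)\leq h$. For $q<n$ put
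$i=n-1-q$. The inequality $h^0(N)\geq q+1$ means that $\nu_i\geq n-q+p$, that
is, $p<\nu_i-i$. So at most $h$ special pairs have $q<n$, and $n$ was
arbitrary.
\end{proof}

\subsection{The Abel-Prym map}

A point of $\rr_g$ corresponds to an admissible cover $\tX\to X$, with
involution $\iota$. The cover is \emph{allowable} if $\iota$ moves as many
nodes as irreducible components. By \cite[\S\S5--6]{Bea77} and
\cite[I.1]{DS81}, this condition is open, and in a family of allowable covers
the groups $(1-\iota)J\tX$ form a principally polarized abelian scheme. When
$\tX$ is of compact type, the polarization of $J\tX$ restricts to twice this
principal polarization.

Let $\widetilde{\mathcal X}\to U$ be the family over an \'etale chart of the
stack of admissible covers, around a given allowable cover. After replacing
$U$ by an \'etale neighbourhood of the given point, we have the abelian scheme
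$\cP\to U$, a relative theta divisor $\Xi\subset\cP$, and a section $\sigma$
of $\widetilde{\mathcal X}\to U$. On the smooth fibres, the Abel-Prym map is
\[ u(x)=(1-\iota)[x-\sigma]. \]
The variety $\widetilde{\mathcal X}$ is smooth, because $U$ is smooth and the
smoothing parameter of each node is a coordinate on $U$. A rational $U$-map
from a regular scheme to an abelian scheme is everywhere defined
\cite[\S8.4, Corollary 6]{BLR90}. So $u$ extends to a morphism
$u\colon\widetilde{\mathcal X}\to\cP$. On a fibre of compact type it is
$1-\iota$ composed with the Abel-Jacobi map. In particular,
$u(x)-u(x')=(1-\iota)[x-x']$ for points $x,x'$ of one component $Z$ of such a
fibre, where $[x-x']$ is taken in the factor $JZ$ of the Jacobian.

\begin{lm}\label{theta}
If $s\in U$ lies over $\rr^r_g$, then there is a point $z\in\cP_s$ such that
\[ z+u(x_1)+\dots+u(x_{r-1})\in\Xi_s\qquad
\text{for all } x_1,\dots,x_{r-1}\in\tX_s. \]
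\end{lm}

\begin{proof}
Assume first that $s$ lies over $[C,\eta]\in\cR^r_g$. By \cite{Mum71} and
\cite[\S6]{Mum74}, the bundles of norm $\omega_C$ with even $h^0$ form a
translate of $\cP_s$, and the effective ones among them form a translate of
$\Xi_s$. Moreover, twisting a bundle of norm $\omega_C$ by $x-\iota x$ changes
the parity of $h^0$. Now take $L\in V^r(C,\eta)$. The bundle
$L\big(\sum_{i=1}^{r-1}(x_i-\iota x_i)\big)$ has norm $\omega_C$, and its
$h^0$ is even and at least $(r+1)-(r-1)=2$. This is the assertion.

In general, $s$ is a limit of points $s_n$ lying over $\cR^r_g$. Since
$\cP\to U$ is proper, a subsequence of the corresponding points $z_n$
converges to some $z\in\cP_s$. Every point of $\tX_s$ is a limit of points of
the curves $\tX_{s_n}$, the map $u$ is continuous, and $\Xi$ is closed. So $z$
has the required property.
\end{proof}

\section{Intersection with three pencils}\label{pencils}

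Fix $k\in\{1,2,3\}$ and write $k=1+g_A+g_B$ with $g_A,g_B\in\{0,1\}$. Let
$A\to\PP^1$ and $B\to\PP^1$ be smooth double covers of genera $g_A$ and $g_B$.
We denote their involutions by a bar. The involution
$\iota(\alpha,\beta)=(\bar\alpha,\bar\beta)$ of $A\times B$ has
$(2g_A+2)(2g_B+2)=2^{k+1}$ fixed points.

Let $\{\Gamma_t\}_{t\in\PP^1}$ be a very general pencil of curves of type
$(1,1)$ on $\PP^1\times\PP^1$. Let $\tC_t\subset A\times B$ be the preimage of
$\Gamma_t$, and put $C_t=\tC_t/\iota$. A smooth $\Gamma_t$ identifies the two
copies of $\PP^1$, and then $\tC_t=A\times_{\PP^1}B$. So the members are of
three kinds.
\begin{enumerate}
\item[(a)] For general $t$ the two branch loci are disjoint. Then $\tC_t\to
C_t$ is an \'etale double cover of smooth connected curves. The curve $C_t$ is
a double cover of $\Gamma_t$ with $2k+2$ branch points, so it has genus $k$.
\item[(b)] For $2^{k+1}$ values of $t$, the curve $\Gamma_t$ is smooth and the
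branch loci share exactly one point. Then $\tC_t$ is irreducible with one
node, which is a fixed point of $\iota$. Near it the pencil has the form
$\xi_1\xi_2=t-t_0$, with $\iota(\xi_1,\xi_2)=(-\xi_1,-\xi_2)$.
\item[(c)] For two values of $t$, the curve $\Gamma_t$ is a union of two
general rulings. Then
$\tC_t=(A\times\{\beta,\bar\beta\})\cup(\{\alpha,\bar\alpha\}\times B)$ is a
cycle of four curves, and $C_t$ consists of $A$ and $B$ meeting at two points.
\end{enumerate}

Choose a point $o=(\alpha_0,\beta_0)\in A\times B$ over a base point of the
pencil, and a general pointed curve $[Y,y]$ of genus $h=g-k$. Attach two
copies $Y_+$ and $Y_-$ of $Y$ to $\tC_t$, gluing $y$ to $o$ and to $\iota o$
respectively. We get admissible covers
\[ \tX_t=Y_+\cup\tC_t\cup Y_-\longrightarrow X_t=C_t\cup Y. \]
They are all allowable, since $\iota$ moves two nodes and two components in
cases (a) and (b), and six of each in case (c). In case (c) there may be a
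pair of unstable rational components. Contracting them preserves allowability,
and we compose $u$ with this contraction without further mention. We denote by
$T_k$ the resulting complete curve in $\rr_g$.

\begin{lm}\label{numbers}
We have
\[ T_k\cdot\lambda=2^{k-1},\qquad T_k\cdot\delta_0^{\ram}=2^{k+1},\qquad
T_k\cdot\delta_0''=4,\qquad T_k\cdot\delta_k=-1, \]
and all other boundary classes have degree $0$ on $T_k$.
\end{lm}

\begin{proof}
The total space of the curves $C_t$ is the nodal surface
$S=(A\times B)/\iota$, blown up at the base points. Counting invariant forms
on $A\times B$ gives $h^1(\OO_S)=0$ and $h^2(\OO_S)=g_Ag_B$. Hence
\[ T_k\cdot\lambda=\chi(\OO_S)+k-1=(1+g_A)(1+g_B)=2^{k-1}. \]
In case (b), the node of $C_t$ has smoothing parameter $(t-t_0)^2$. It
contributes $2$ to $\delta_0$, and so $1$ to $\delta_0^{\ram}$. In case (c),
the total space is smooth at both nodes of $C_t$, and normalizing either of
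them disconnects the cover. So each of the two members of this kind
contributes $2$ to $\delta_0''$. The only other node is the one where $Y$ is
attached. It is of type $\Delta_k$, and it moves along an exceptional curve,
which has self-intersection $-1$.
\end{proof}

Next we describe the Prym variety and the Abel-Prym map along $T_k$. Put
$P_0=JA\times JB$, a product of $k-1$ elliptic curves, and define
\[ w\colon A\times B\to P_0,\qquad
w(\alpha,\beta)=([\alpha-\alpha_0],[\beta-\beta_0]),\qquad
\tau=w(\iota o). \]
Because the pencil is very general, the coordinate of $\tau$ in each elliptic
factor of $P_0$ is not torsion.

\begin{lm}\label{constant}
For every $t\in\PP^1$, the Prym variety of $\tX_t\to X_t$ is isomorphic to
$P_0\times JY$ with the product polarization, in such a way that
\[ u(x)-u(o)=\begin{cases}
(w(x),\,0) & \text{for } x\in\tC_t,\\
(0,\,[x-y]) & \text{for } x\in Y_+,\\
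(\tau,\,[y-x]) & \text{for } x\in Y_-.
\end{cases} \]
\end{lm}

\begin{proof}
Start with a member of kind (a). Let $f_A,f_B$ be the projections of $\tC_t$
to $A$ and $B$, both of degree $2$, and consider
\begin{align*}
\phi_t\colon JA\times JB\times JY&\longrightarrow
J\tX_t=J\tC_t\times JY\times JY,\\
(\xi,\xi',\gamma)&\longmapsto(f_A^*\xi+f_B^*\xi',\ \gamma,\ -\gamma).
\end{align*}
The involution acts as $-1$ on the image, so $\phi_t$ maps to the Prym
variety. On Jacobians we have $f_{A*}f_A^*=2$ and $f_{B*}f_B^*=2$. We also
have $f_{B*}f_A^*=0$ and $f_{A*}f_B^*=0$, as these maps factor through
$J\PP^1$. Thus the polarization of $J\tX_t$ pulls back to twice the product
polarization, and the principal polarization of the Prym variety pulls back to
the product polarization. Both abelian varieties have dimension $g-1$, so
$\phi_t$ is an isomorphism between them.

For $x=(\alpha,\beta)\in\tC_t$ we have
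$x-\iota x=f_A^*\alpha-f_B^*\bar\beta$, and the class of $\beta+\bar\beta$ is
constant. This gives the first formula. The other two follow from the
description of $u$ on a fibre of compact type.

Now let $t_0$ be of kind (b) or (c), and pull back $\cP$ and $u$ to an \'etale
neighbourhood of $t_0$ in $\PP^1$. Away from $t_0$, the maps $\phi_t$ identify
$\cP$ with the constant abelian scheme with fibre $P_0\times JY$. An abelian
scheme over a smooth curve is the N\'eron model of its generic fibre
\cite[\S1.2, Proposition 8]{BLR90}, so this isomorphism extends over $t_0$.
Its compatibility with the polarizations and the formulas for $u$ extend by
continuity.
\end{proof}

\begin{prop}\label{disjoint}
The curve $T_k$ does not meet $\rr^r_g$. Consequently,
\begin{equation}\label{rel1}
b_k=4b_0''-2^{k-1}(a-4b_0^{\ram})\qquad\text{for } k=1,2,3.
\end{equation}
\end{prop}

\begin{proof}
Let $\Xi_0\subset P_0$ be the locus where at least one of the $k-1$ elliptic
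coordinates vanishes. It is empty if $k=1$. Up to translation, the theta
divisor of $P_0\times JY$ is the set of pairs
$(z,N)\in P_0\times\Pic^{h-1}(Y)$ such that $z\in\Xi_0$ or $h^0(N)>0$.

Suppose that the member $t$ lies in $\rr^r_g$. By Lemmas \ref{theta} and
\ref{constant}, there is a pair $(z_0,M)\in P_0\times\Pic^{h-1}(Y)$ whose sum
with any $r-1$ values of $u-u(o)$ lies in this theta divisor.

There are $\frac{r(r+1)}2=h+k$ pairs $(p,q)$ of nonnegative integers with
$p+q\leq r-1$. By Lemma \ref{special}, at least $k$ of them are not special
for $M$. Given such a pair, we can choose $p$ points on $Y_+$ and $q$ points
on $Y_-$ so that the resulting bundle on $Y$ has no sections. Placing the
remaining points on $\tC_t$, we obtain
\begin{equation}\label{core}
z_0+q\tau+\sum_{l=1}^{r-1-p-q}w(x_l)\in\Xi_0\qquad
\text{for all } x_l\in\tC_t.
\end{equation}

Suppose $p+q<r-1$. Varying $x_1$ in \eqref{core} shows that $w(\tC_t)$ lies in
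a translate of $\Xi_0$. Then $\tC_t$ lies in a set of the form
$(\{\alpha\}\times B)\cup(A\times\{\beta\})$. This is false: in cases (a) and
(b) the curve $\tC_t$ is irreducible and dominates both factors, and in case
(c) it contains two fibres of each projection.

So all of these nonspecial pairs have $p+q=r-1$, and \eqref{core} says that
$z_0+q\tau\in\Xi_0$ for at least $k$ distinct values of $q$. But no elliptic
coordinate of $\tau$ is torsion, so each of the $k-1$ coordinates of
$z_0+q\tau$ vanishes for at most one $q$. This is a contradiction.

Hence $T_k\cdot[\rr^r_g]=0$, which is \eqref{rel1} by Lemma \ref{numbers}.
\end{proof}

\section{Pullbacks to $\mm_{0,4}$ and $\mm_{2,1}$}\label{pullbacks}

The arguments in this section are those of \cite{EH87}, in the form adapted to
Prym curves in \cite[\S4.1]{Bud24}. By a tail we mean an irreducible component
meeting the rest of the curve in one point.

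\begin{lm}\label{flag}
Let $X$ be a stable tree-like curve of genus $g$. Assume that each component
is a smooth rational curve, a tail of arithmetic genus $1$, or a smooth tail
of genus $2$ attached at a point that is not a Weierstrass point. Let $\eta$
have order two on one smooth elliptic tail $E$ and be trivial on all other
components. Then $[X,\eta]\notin\rr^r_g$.
\end{lm}

\begin{proof}
The double cover $\tX$ consists of an elliptic curve $\widetilde E$, with a
copy of $\overline{X\setminus E}$ attached at each of two points. If
$[X,\eta]\in\rr^r_g$, then $\tX$ is a limit of smooth curves of genus $2g-1$
having a $g^r_d$ with $d=2g-2$. Take the limit series given by part II of
Theorem \ref{EH}. By part I, every aspect other than $\ell_{\widetilde E}$ has
$\rho\geq0$.

Let $\nu_i$ and $\nu_i'$ be the vanishing orders of $\ell_{\widetilde E}$ at
the two nodes. For each $i$, some nonzero section vanishes to order at least
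$\nu_i$ at the first node and $\nu'_{r-i}$ at the second. So
$\nu_i+\nu_{r-i}'\leq d$, and
\[ \rho(\ell_{\widetilde E})=1+\sum_{i=0}^r(d-1-\nu_i-\nu'_{r-i})\geq-r. \]
It follows that $\rho(2g-1,r,2g-2)\geq-r$. But this number equals
$2g-1-(r+1)^2=-r-2$.
\end{proof}

By a \emph{flag} of genus $m$ we mean a pointed smooth rational curve with $m$
smooth elliptic tails attached or, if $m=1$, a pointed elliptic curve. A
\emph{twisted flag} is a flag with a point of order two chosen in the Jacobian
of one of its elliptic components. In the two families below, $\eta$ is given
by this point and is trivial on all other components.

\begin{prop}\label{second}
Put $b_g=0$. Then $b_i-2b_{i+1}+b_{i+2}$ has the same value for all
$1\leq i\leq g-2$.
\end{prop}

\begin{proof}
For $1\leq i\leq g-3$, define a map $\mm_{0,4}\to\rr_g$ by attaching at the
four marked points a fixed twisted flag of genus $i$ and fixed flags of genera
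$1$, $1$ and $g-i-2$. By Lemma \ref{flag}, the image misses $\rr^r_g$.

The class $\lambda$ has degree $0$ on this family, and the nodes inside the
flags contribute nothing. The four attaching nodes contribute $-1$ each, to
$\delta_i$, $\delta_{g-1}$, $\delta_{g-1}$ and $\delta_{i+2}$. The three
boundary points of $\mm_{0,4}$ contribute $1$ each, to $\delta_{i+1}$,
$\delta_{i+1}$ and $\delta_{g-2}$. Therefore
\[ b_i-2b_{i+1}+b_{i+2}=b_{g-2}-2b_{g-1}. \]
For $i=g-2$ the same equality holds because $b_g=0$.
\end{proof}

\begin{prop}\label{genus2}
We have $a=5b_{g-1}-2b_{g-2}$ and $6b_0'=3b_{g-1}-b_{g-2}$.
\end{prop}

\begin{proof}
Recall from \cite[\S2]{EH87} that $\psi,\lambda,\delta_1$ form a basis of
$\Pic_{\mathbb Q}(\mm_{2,1})$, that $\delta_0=10\lambda-2\delta_1$, and that
the Weierstrass divisor $\overline{\mathcal W}$ is irreducible of class
$3\psi-\lambda-\delta_1$.

Let $j\colon\mm_{2,1}\to\rr_g$ attach a fixed twisted flag of genus $g-2$.
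Then $j^*\lambda=\lambda$, $j^*\delta_0'=\delta_0$,
$j^*\delta_{g-1}=\delta_1$ and $j^*\delta_{g-2}=-\psi$, and the other boundary
classes pull back to zero. Thus
\[ j^*[\rr^r_g]=b_{g-2}\psi+(a-10b_0')\lambda+(2b_0'-b_{g-1})\delta_1. \]
By Lemma \ref{flag}, the set $j^{-1}(\rr^r_g)$ contains no smooth pointed
curve outside $\overline{\mathcal W}$. By the same lemma, it does not contain
the pointed rational curve with two nodal tails of genus $1$, which lies on
both boundary divisors of $\mm_{2,1}$. So $j^*[\rr^r_g]$ is a multiple of
$[\overline{\mathcal W}]$. This means that
\[ a-10b_0'=2b_0'-b_{g-1}=-\tfrac13 b_{g-2}, \]
which gives both equalities.
\end{proof}

\section{The class of $\rr^r_g$}\label{class}

\noindent\textbf{Proof of Theorem \ref{main}:}
In the notation of \eqref{unknowns}, put $c=a-4b_0^{\ram}$. By \eqref{rel1},
\[ b_1-b_2=c\qquad\text{and}\qquad b_2-b_3=2c. \]
By Proposition \ref{second}, the differences $b_i-b_{i+1}$, for
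$1\leq i\leq g-1$, form an arithmetic progression. So $b_i-b_{i+1}=ic$, and
since $b_g=0$ we get
\[ b_i=c\,\big(i+(i+1)+\dots+(g-1)\big)=c\,\frac{(g-i)(g+i-1)}{2}. \]
In particular $b_{g-1}=c(g-1)$ and $b_{g-2}=c(2g-3)$, so Proposition
\ref{genus2} gives
\[ a=c\,(g+1)\qquad\text{and}\qquad b_0'=c\,\frac g6. \]
The definition of $c$ and the case $k=1$ of \eqref{rel1} now give
\[ b_0^{\ram}=\frac{a-c}{4}=c\,\frac g4\qquad\text{and}\qquad
b_0''=\frac{b_1+c}{4}=c\,\frac{g^2-g+2}{8}. \]

It remains to check that $c>0$. Normalize the Satake compactification of
$\cM_g$ in the function field of $\cR_g$. This gives a projective
compactification of $\cR_g$ on which $\lambda$ is ample and whose boundary has
codimension at least $2$. A general complete intersection of very ample
divisors, of dimension one, therefore lies in $\cR_g$ and meets the divisor
$\cR^r_g$ in a nonempty finite set. So $a\lambda$ has positive degree on it,
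and $c=a/(g+1)>0$. Setting $e_i=b_{i:g-i}/c$ completes the proof.
\hfill$\square$

\end{document}
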